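\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\curvearrowright}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\msg}{msg}

\begin{document}

\title{Thompson's group $F$ has a free Markov dense action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a free action of Thompson's group $F$ on the Cantor set in which the convex hull of $F$ is dense in the set of all Markov operators. In particular, for every probability measure, every Borel self-map of the space is an almost everywhere limit of elements of $F$.
\end{abstract}

\maketitle

\section{Introduction}

Glasner~\cite[Section II.3]{G76} calls a group \emph{strongly amenable} when it cannot act proximally on a compact Hausdorff space without fixing a point. An action $G\cc X$ is \emph{proximal} if the orbit closure of each pair in $X\times X$ meets the diagonal, and \emph{strongly proximal} if each Radon probability measure can be moved arbitrarily close to a Dirac mass. For a minimal action on a compact metric space, both properties say that group elements approximate the constant maps $X\to X$. In the first case they do so on any given finite set, and in the second almost everywhere with respect to any given probability measure.

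Hartman, Juschenko, Tamuz and Vahidi Ferdowsi~\cite{HJTV} proved that Thompson's group $F$ is not strongly amenable. Frisch, Tamuz and Vahidi Ferdowsi~\cite{FTV} extended this to all non-trivial countable ICC groups, and Glasner, Tsankov, Weiss and Zucker~\cite{GTWZ} showed that these groups have minimal proximal actions that are free. A countable group has a free minimal \emph{strongly} proximal action if and only if it is $C^*$-simple~\cite{KK,BKKO}. Le Boudec and Matte Bon~\cite{LM} proved that $F$ is $C^*$-simple if it is non-amenable, and its non-amenability was recently established by OpenAI~\cite{OAI}; see also~\cite{KL,J}. Thus $F$ has a free minimal strongly proximal action. This is the strongest form of the theorem of~\cite{HJTV} that we know of in the literature.

These results concern constant maps. Very large groups of homeomorphisms can approximate arbitrary maps on finite sets~\cite{G04}. On the other hand, King~\cite{King} for $\Z$, and Bitar, Donoso and Petite~\cite{BDP} for finitely generated abelian groups, showed that this is impossible in an infinite minimal system, even on sets of points from distinct orbits. In the linear direction, Furstenberg, Glasner and Weiss~\cite{FGW} showed that the action of $\mathrm{PSL}_2(\R)$ on the circle is \emph{affinely prime}: the constants and the translates of any non-constant continuous function span a dense space of functions.

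Let $C(X)$ be the space of continuous real functions on $X$. A \emph{Markov operator} is a positive linear map $P\colon C(X)\to C(X)$ with $P1=1$. We call $G\cc X$ \emph{Markov dense} if the convex hull of the operators $\phi\mapsto\phi\circ g$, $g\in G$, is dense in the set of all Markov operators, in the strong operator topology. A limit of Markov operators is a Markov operator, so the closure of this convex hull can never be larger.

In this paper we prove that $F$ has a free Markov dense action on the Cantor set (Theorem~\ref{thm:main}). In this action, for every Borel probability measure $\mu$, \emph{every} Borel map $X\to X$ is the $\mu$-almost everywhere limit of a sequence in $F$. Minimality and strong proximality are the case of constant maps. The action is also affinely prime. Almost everywhere convergence cannot be replaced by uniform convergence on a non-empty open set, even for constant maps, in any minimal action of $F$ on an infinite compact space (Proposition~\ref{prop:sharp}). Unlike~\cite{HJTV}, we use the non-amenability of $F$, which is a necessary condition for our conclusion.

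The construction also applies to Thompson's groups $T$ and $V$ and to all countable Powers groups. A group with a free Markov dense action must be $C^*$-simple, and we do not know whether the converse holds. We do prove that a countable group $H$ is $C^*$-simple if and only if $H\times F$ has such an action (Theorem~\ref{thm:general}).

The proof rests on a combinatorial structure that we call a code. It is a relative of the Powers property~\cite{dlH}, of paradoxical towers~\cite{GGKN}, and of Ozawa's property PHP~\cite{Oz}. We find codes in $F$ by combining rigid stabilizers, as in~\cite{LM}, with a random coding argument from the theory of arbitrarily varying channels~\cite{Ahl,CN}. We then use them to build a subshift. The idea of writing prescribed patterns on sparse blocks comes from~\cite{FTV,GTWZ}, and that of using non-amenability to give each site private space appears in~\cite{BSS}. Our closure operation is modelled on Hrushovski's~\cite{Hr}.

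\section{Proofs}

We view $F$ as the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes in $2^{\Z}$. The elements supported in a given dyadic interval form a copy of $F$, and every proper quotient of $F$ is abelian~\cite[Section 4]{CFP}. We use the theorem that $F$ is non-amenable~\cite{OAI}. All groups below are countable, and $[N]=\{1,\dots,N\}$.

Let $G$ be a group, let $K\subseteq G$ be a finite set containing $e$, and let $0<\delta<1/2$. A \emph{$(K,\delta)$-code} in $G$ consists of elements $w_1,\dots,w_N\in G$, with $N\geq2$, and sets $J_h\subseteq[N]$, one for each $h\in G$, such that
\begin{itemize}
\item $|J_h|\geq(1-\delta)N$ for every $h\in G$;
\item the sets $hw_jK$, indexed by the pairs $(h,j)$ with $j\in J_h$, are pairwise disjoint.
\end{itemize}
We say that $G$ \emph{has codes} if it has a $(K,\delta)$-code for all $K$ and $\delta$.

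By counting, a finite group has no code. Every code satisfies
\begin{equation}\label{eq:long}
\delta N\geq1,
\end{equation}
since otherwise $J_h=[N]$ for all $h$, whereas $hw_1=h'w_2$ for some $h,h'$. A code in a subgroup $H\leq G$ gives one in $G$: put $J_{th}=J_h$, for $h\in H$ and $t$ in a set of left coset representatives.

Our first goal is to show that $F$ has codes. We begin with a standard fact; compare~\cite{KRS}.

\begin{claim}\label{clm:boundary}
Let $H\cc Z$ be a minimal strongly proximal action, let $O\subseteq Z$ be non-empty and open, and let $\eta>0$. There is a finitely supported probability measure $\nu$ on $H$ such that
\[
\nu\{w : w^{-1}z\in O\}\geq1-\eta\quad\text{for all }z\in Z.
\]
\end{claim}
\begin{proof}
Take a continuous $\phi\colon Z\to[0,1]$ that vanishes outside $O$ and attains the value $1$. It suffices to find a convex combination of the functions $z\mapsto\phi(w^{-1}z)$ that exceeds $1-\eta$ everywhere. If there is none, the Hahn--Banach theorem gives a probability measure $\mu$ on $Z$ with $\int\phi(w^{-1}z)\,d\mu(z)\leq1-\eta$ for all $w$. This is impossible, since the orbit closure of $\mu$ contains every Dirac mass.
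\end{proof}

\begin{proposition}\label{prop:power}
Let $H$ be non-amenable and let $0<\delta<1/2$. Then $H^n$ has an $(\{e\},\delta)$-code for all large $n$.
\end{proposition}
\begin{proof}
A non-amenable group has a minimal strongly proximal action on a compact space $Z$ with more than one point~\cite[Theorem III.3.1]{G76}. Fix $z\in Z$ and disjoint non-empty open sets $O_0,O_1\subseteq Z$. Let $\chi(h)=1$ if $h^{-1}z\in O_1$, and $\chi(h)=0$ otherwise. By Claim~\ref{clm:boundary} there are probability measures $\nu_0,\nu_1$, supported on a finite set $V\subseteq H$, with
\begin{equation}\label{eq:bit}
\nu_a\{w:\chi(hw)=a\}\geq1-\delta/20\quad\text{for all }h\in H,\ a\in\{0,1\}.
\end{equation}

Put $N=2n^2$. A Hamming ball of radius $n/5$ contains an exponentially small fraction of $\{0,1\}^n$. So for large $n$ we can greedily choose words $c_1,\dots,c_N\in\{0,1\}^n$ whose pairwise distances exceed $n/5$. Choose $w_j=(w_{j,1},\dots,w_{j,n})\in H^n$ at random, with all the $w_{j,i}$ independent and $w_{j,i}$ distributed according to $\nu_{c_j(i)}$. For $h=(h_1,\dots,h_n)$, let $J_h$ be the set of $j$ for which the word
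\[
\big(\chi(h_1w_{j,1}),\dots,\chi(h_nw_{j,n})\big)
\]
is within distance $n/10$ of $c_j$. If $hw_j=h'w_{j'}$ with $j\in J_h$ and $j'\in J_{h'}$, then $c_j$ and $c_{j'}$ are within distance $n/5$. Hence $j=j'$ and $h=h'$.

It remains to make all the sets $J_h$ large. Fix $h$. By~\eqref{eq:bit} and Markov's inequality, each event $j\notin J_h$ has probability at most $\delta/2$. These $N$ events are independent. By Hoeffding's inequality, the probability that $|J_h|<(1-\delta)N$ is therefore at most $\exp(-\delta^2n^2)$. Now the random set $J_h$ depends on $h$ only through the $n$ functions $v\mapsto\chi(h_iv)$ on $V$, for which there are at most $2^{n|V|}$ possibilities. Since $2^{n|V|}\exp(-\delta^2n^2)<1$ for large $n$, some choice of the $w_j$ works for every $h$.
\end{proof}

To pass from $K=\{e\}$ to arbitrary $K$ we use elements of small support. If $G$ acts on a space $\Omega$ and $U\subseteq\Omega$, the \emph{rigid stabilizer} $G_U$ is the subgroup that fixes every point outside $U$.

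\begin{proposition}\label{prop:rigid}
Let $G$ act faithfully by homeomorphisms on a non-empty Hausdorff space $\Omega$. Suppose that $G_U$ has an $(\{e\},\eta)$-code for every non-empty open $U$ and every $0<\eta<1/2$. Then $G$ has codes. In particular, $F$ has codes.
\end{proposition}
\begin{proof}
Fix $K$ and $\delta$. Enlarging $K$, we may assume that $\Delta=KK^{-1}\setminus\{e\}$ is non-empty. The rigid stabilizers are non-trivial, so $\Omega$ has no isolated points, and each $s\in\Delta$ moves infinitely many points. Choose points $\omega_s$, one at a time, so that the $2|\Delta|$ points $\omega_s,s\omega_s$ are distinct. Then choose open neighborhoods $U_s$ of $\omega_s$ so that the $2|\Delta|$ sets $U_s,sU_s$ are pairwise disjoint.

Let $\eta=\delta/(6|\Delta|)$, and let $u_{s,1},\dots,u_{s,N_s}$ be an $(\{e\},\eta)$-code in $G_{U_s}$. There is a function $d_s\colon G\to[N_s]$ such that $d_s(h)$ depends only on $h|_{U_s}$, and for every $h\in G$
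\begin{equation}\label{eq:decode}
d_s(hu_{s,j})=j\quad\text{for all but at most $\eta N_s$ indices $j$.}
\end{equation}
Indeed, the code gives a function $d$ on $G_{U_s}$ with $d(uu_{s,j})=j$ whenever $j\in J_u$. The group $G_{U_s}$ acts freely, by precomposition, on the set of restrictions $\{h|_{U_s}:h\in G\}$. Choose a base point $\beta$ in each orbit, and put $d_s(h)=d(u)$ when $h|_{U_s}=\beta\circ u$.

Partition $[N_s]$ into sets $I_s$ and $I'_s$, each of size at least $N_s/3$. For each $\mathbf j=(j_s,j'_s)_{s\in\Delta}$ in $\prod_{s}(I_s\times I'_s)$ let
\[
w_{\mathbf j}=\prod_{s\in\Delta}u_{s,j_s}\cdot s\,u_{s,j'_s}\,s^{-1}.
\]
Let $J_h$ be the set of $\mathbf j$ such that
\[
d_s(hw_{\mathbf j})=j_s\quad\text{and}\quad d_s(hw_{\mathbf j}s)=j'_s\quad\text{for all }s\in\Delta.
\]
On $U_s$ we have $hw_{\mathbf j}=hu_{s,j_s}$ and $hw_{\mathbf j}s=hsu_{s,j'_s}$. So by~\eqref{eq:decode} each of these $2|\Delta|$ conditions fails for a fraction at most $3\eta$ of the indices, and $J_h$ contains a fraction at least $1-\delta$ of them.

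Let $g=hw_{\mathbf j}$ and $g'=h'w_{\mathbf k}$, with $\mathbf j\in J_h$ and $\mathbf k\in J_{h'}$, and suppose that $gK$ meets $g'K$. Then $g'=g$, or $g'=gs$ for some $s\in\Delta$. The latter is impossible, because $d_s(g')\in I_s$ and $d_s(gs)\in I'_s$. Hence $g=g'$. The values $d_s(g)$ and $d_s(gs)$ now show that $\mathbf j=\mathbf k$, and so $h=h'$.

For $F\cc[0,1]$, the rigid stabilizer of a non-empty open set contains $F^n$ for every $n$. The hypothesis therefore holds by Proposition~\ref{prop:power}.
\end{proof}

We record two more sources of codes. A non-trivial group $G$ is a \emph{Powers group} if for every finite $\Delta\subseteq G\setminus\{e\}$ and every $N$ there are $C\subseteq G$ and $\gamma_1,\dots,\gamma_N\in G$ such that $Cs\cap C=\emptyset$ for $s\in\Delta$, and each $h\in G$ satisfies $h\gamma_j\notin C$ for at most one $j$. This is the definition in~\cite{dlH} after taking inverses. Powers groups are infinite, and include the non-abelian free groups.

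\begin{claim}\label{clm:more}
Powers groups have codes. If $H$ is $C^*$-simple, then $H\times F$ has codes.
\end{claim}
\begin{proof}
Let $G$ be a Powers group, and fix $K$, $\delta$ and $N\geq1/\delta$. Choose $a_1,\dots,a_N$ with the sets $a_jK$ pairwise disjoint, and let $K'$ be their union. Apply the definition to $\Delta=K'K'^{-1}\setminus\{e\}$. Then multiplication $C\times K'\to G$ is injective, so $w_j=\gamma_ja_j$ and $J_h=\{j:h\gamma_j\in C\}$ form a $(K,\delta)$-code.

For $H\times F$ we may assume that $K=K_1\times K_2$. Let $H\cc Z$ be free, minimal and strongly proximal. Fix $z\in Z$ and a non-empty open $O$ such that the sets $k^{-1}O$, $k\in K_1$, are pairwise disjoint. Let $\nu$ be given by Claim~\ref{clm:boundary} with $\eta=\delta/3$. Take a $(K_2,\delta')$-code $u_1,\dots,u_N$ in $F$, where $\delta'\leq\delta/3$. By~\eqref{eq:long}, if $\delta'$ is small enough there are $v_1,\dots,v_N\in H$ whose empirical distribution is within $\delta/3$ of $\nu$ in total variation. Put
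\[
w_j=(v_j,u_j),\qquad J_{(h,f)}=\{j\in J_f:(hv_j)^{-1}z\in O\}.
\]
Then $|J_{(h,f)}|\geq(1-\delta)N$. Suppose that $(h,f)w_jK$ meets $(h',f')w_{j'}K$, with $j\in J_{(h,f)}$ and $j'\in J_{(h',f')}$. The second coordinate gives $f=f'$ and $j=j'$. The first gives $hv_jk=h'v_jk'$ for some $k,k'\in K_1$. Then $k^{-1}O$ meets $k'^{-1}O$, so $k=k'$ and $h=h'$.
\end{proof}

Now fix a group $G$ that has codes. Let $\Sigma=\Z/3\Z$, and let $G$ act on $\Sigma^G$ by $[gx](h)=x(g^{-1}h)$. For a finite $S\subseteq G$, the \emph{$S$-pattern of $x$ at $h$} is $(h^{-1}x)|_S$, that is, the function $s\mapsto x(hs)$.

We will define a subshift by a sequence of rules. Each rule asks every site $h$ to choose a pattern and to display it at most of the sites $hw_j$, where $w_1,\dots,w_N$ is a code. The code keeps different sites from competing for space under one rule. The main work is to make the different rules compatible.

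There are two kinds of tasks for the rules to perform. A \emph{copying task} is a finite set $S\ni e$ together with a map $\Phi\colon\Sigma^S\to\Sigma^S$. A \emph{separating task} is an element $g\neq e$ together with the set $S=\{e,g,g^{-1}\}$. List the tasks so that each appears infinitely often, and so that the first is the copying task with $S=\{e\}$ and $\Phi(a)=a+1$. Let $S_n$ be the set belonging to the $n$th task, and let $\eps_n=1/(7n)$.

For each $n$ we will choose finite sets $A_n$ and $K_n$ with $S_n\subseteq A_n\subseteq K_n$, and a code $w_{n,1},\dots,w_{n,N_n}$ with index sets $J_{n,h}$. Given these, put
\[
Q_n=S_n\cup\bigcup_jw_{n,j}S_n,\qquad Y_n=S_n\cup\bigcup_jw_{n,j}K_n.
\]
Call $C\subseteq G$ \emph{$n$-closed} if for all $1\leq i\leq n$ and $h\in G$,
\begin{equation}\label{eq:closed}
hQ_i\subseteq C\qquad\text{or}\qquad\big|\{j:hw_{i,j}K_i\cap C\neq\emptyset\}\big|\leq\eps_iN_i.
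\end{equation}
The set $G$ is $n$-closed, as are left translates and intersections of $n$-closed sets. Let $\cl_n(B)$ be the smallest $n$-closed set containing $B$. We will maintain positive integers $c_n$ with
\begin{equation}\label{eq:linear}
|\cl_n(B)|\leq c_n|B|\quad\text{for all finite }B\subseteq G.
\end{equation}
Every set is $0$-closed, so we can take $c_0=1$. Once the choices for $i<n$ have been made and $c_{n-1}$ exists, define
\begin{gather*}
A_n=\cl_{n-1}(S_n),\qquad L_n=\{e\}\cup\bigcup_{i<n}Y_i^{-1}Y_i,\qquad K_n=A_nL_n,\\
R_n=2c_{n-1}|A_n|,\qquad\delta_n=\frac{\eps_n}{8|S_n|},
\end{gather*}
and let the $n$th code be a $(K_nL_n^{R_n},\delta_n)$-code. The next claim allows the induction to continue.

\begin{claim}\label{clm:linear}
With these choices,~\eqref{eq:linear} holds for some $c_n$.
\end{claim}
\begin{proof}
We drop the subscript $n$, and write $\cl=\cl_{n-1}$ and $c=c_{n-1}$. Consider the graph on $G$ in which distinct $g,g'$ are adjacent when $g^{-1}g'\in L$. For $i<n$, condition~\eqref{eq:closed} depends only on $C\cap hY_i$, and $hY_i$ is a clique. Hence a set is $(n-1)$-closed if and only if each of its connected components is. In particular, every component of $\cl(B)$ meets $B$.

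Let $M=\{hw_j:h\in G,\ j\in J_h\}$. Each element of $M$ comes from a unique pair $(h,j)$, and the sets $mKL^R$, $m\in M$, are pairwise disjoint. We first show that for every finite $D\subseteq G$ there is $M'\subseteq M$ with
\begin{equation}\label{eq:touch}
|M'|\leq3|D|,\qquad mK\cap\cl(D\cup M'A)=\emptyset\ \text{ for all }m\in M\setminus M'.
\end{equation}
Let $M_0$ be the set of $m\in M$ for which $mKL^R$ meets $D$, so that $|M_0|\leq|D|$. Given $M_k$, if there is $m\in M\setminus M_k$ such that $mK$ meets $\cl(D\cup M_kA)$, put $M_{k+1}=M_k\cup\{m\}$. In this case $\cl(D\cup M_kA)$ contains a simple path from $mK$ to $D\cup M_kA$. The latter set is disjoint from $mKL^R$, so the path has at least $R$ vertices in $mKL^R$. After $k$ steps we therefore have
\[
kR\leq|\cl(D\cup M_kA)|\leq c|A|(2|D|+k).
\]
Since $R=2c|A|$, this gives $k\leq2|D|$. The process thus stops at a set $M'$ satisfying~\eqref{eq:touch}. As $K=AL$ and $A$ is $(n-1)$-closed, the remark on components also shows that
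\begin{equation}\label{eq:union}
\cl(D\cup M'A)\cup M''A\ \text{ is $(n-1)$-closed for every }M''\subseteq M.
\end{equation}

Now let $B$ be finite, and put $B_0=\cl(B)$. If $B_{k-1}$ is not $n$-closed, choose $h_k$ such that $h_kQ\not\subseteq B_{k-1}$ and $h_kw_jK$ meets $B_{k-1}$ for more than $\eps N$ indices $j$. Then put
\[
B_k=\cl(B\cup h_1Q\cup\dots\cup h_kQ).
\]
The $h_k$ are distinct. Suppose that $h_1,\dots,h_t$ have been chosen, and let
\[
D=B\cup\bigcup_{k\leq t}\Big(h_kS\cup\bigcup_{j\notin J_{h_k}}h_kw_jS\Big).
\]
By~\eqref{eq:long}, $|D|\leq|B|+2t\delta N|S|$. Take $M'$ as in~\eqref{eq:touch} for this $D$. For $k\leq t$, the set
\[
\cl(D\cup M'A)\cup\bigcup_{l<k}\ \bigcup_{j\in J_{h_l}}h_lw_jA
\]
contains $B\cup h_1Q\cup\dots\cup h_{k-1}Q$, so by~\eqref{eq:union} it contains $B_{k-1}$. If $j\in J_{h_k}$ and $h_kw_j\notin M'$, then $h_kw_jK$ is disjoint from this set. Hence $h_kw_j\in M'$ for at least $(\eps-\delta)N$ indices $j\in J_{h_k}$. Summing over $k$,
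\[
t(\eps-\delta)N\leq|M'|\leq3|B|+6t\delta N|S|.
\]
Since $\eps=8\delta|S|$, we get $t\leq t\delta N\leq3|B|$. So this process stops as well, at an $n$-closed set containing $B$ of size at most $c(1+3|Q|)|B|$.
\end{proof}

We can now define subshifts $\Sigma^G=X_0\supseteq X_1\supseteq\cdots$. Suppose that $X_{n-1}$ is defined and non-empty, and let
\[
P_n=\{x|_{S_n}:x\in X_{n-1}\}.
\]
For $x\in\Sigma^G$, say that $p\in P_n$ is the \emph{$n$th message} of $x$ at $h$, and write $\msg_n(x,h)=p$, if $p$ is the $S_n$-pattern of $x$ at $hw_{n,j}$ for at least $(1-3\eps_n)N_n$ indices $j$. There is at most one such $p$, because $3\eps_n<1/2$. Its existence and value depend only on the restriction of $x$ to $hQ_n$.

If the $n$th task is a copying task with map $\Phi$, choose $\Phi_n\colon\Sigma^{S_n}\to P_n$ that agrees with $\Phi$ wherever $\Phi$ takes a value in $P_n$. In this case the \emph{$n$th rule} at $h$ is
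\begin{equation}\label{eq:copy}
\msg_n(x,h)=\Phi_n\big((h^{-1}x)|_{S_n}\big).
\end{equation}
If it is a separating task with element $g$, the $n$th rule at $h$ is
\begin{equation}\label{eq:separate}
\msg_n(x,h)\neq\msg_n(x,hg).
\end{equation}
Let $X_n$ be the set of $x\in X_{n-1}$ that have an $n$th message at every $h\in G$ and obey the $n$th rule at every $h\in G$. It is closed and invariant.

An element of $X_1$ that takes the value $a$ also takes the value $a+1$, and hence takes all three values. It follows that $|P_n|\geq3$ whenever $X_{n-1}$ is non-empty.

\begin{claim}\label{clm:nonempty}
If $X_{n-1}$ is non-empty, then so is $X_n$.
\end{claim}
\begin{proof}
Call a pair $(i,h)$, with $1\leq i\leq n$ and $h\in G$, a \emph{source}. We assign \emph{cells} to sources by downward induction on $i$. The source $(i,h)$ is \emph{covered} if $hQ_i$ is contained in a cell of level greater than $i$; it then has no cells. Otherwise it is \emph{active}, and its cells, which have level $i$, are the sets $hw_{i,j}A_i$ such that $j\in J_{i,h}$ and $hw_{i,j}K_i$ meets no cell of level greater than $i$.

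If $C$ and $C'$ are different cells, of levels $i\leq i'$, then $CL_i\cap C'=\emptyset$. For $i=i'$ this follows from the definition of a code, and for $i<i'$ from the definition of a cell. In particular the cells are pairwise disjoint. Moreover, if $k<i$ and $hY_k$ meets $C$, then $hY_k\subseteq CL_i$. So $hY_k$ meets at most one cell of level greater than $k$. Such a cell is $k$-closed. If $(k,h)$ is active, the cell does not contain $hQ_k$, and therefore meets $hw_{k,j}K_k$ for at most $\eps_kN_k$ indices $j$. Since $\delta_k\leq\eps_k$, we conclude that
\begin{equation}\label{eq:cells}
\text{an active source $(k,h)$ has at least $(1-2\eps_k)N_k$ cells.}
\end{equation}

Call $x\in\Sigma^G$ \emph{legal} if, for each $i$, on each cell of level $i$ it agrees with some element of $X_{i-1}$. The legal configurations form a non-empty closed set. Given $p\in P_i$, we can \emph{write} $p$ in a cell $hw_{i,j}A_i$: by the invariance of $X_{i-1}$, we can change a legal $x$ on this cell alone so that it stays legal and has $S_i$-pattern $p$ at $hw_{i,j}$.

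Let $x$ be legal, and let $(i,h)$ be covered by a cell $C$. On $C$ the configuration $x$ agrees with an element of $X_i$. So $\msg_i(x,h)$ exists, and if the $i$th task is copying then the $i$th rule holds at $h$. Suppose that the task is separating, with element $g$, and that $(i,hg)$ is covered too. The cell covering it contains $hg\in hS_i\subseteq C$, and so equals $C$. Hence the $i$th rule holds at $h$ in this case as well.

It remains to deal with the active sources. We show that for every finite set $T$ of active sources there is a legal $x$ with the following properties for each $(i,h)\in T$.
\begin{enumerate}
\item[(a)] Some $p\in P_i$ is the $S_i$-pattern of $x$ at $hw_{i,j}$ for at least $(1-3\eps_i)N_i$ of the cells $hw_{i,j}A_i$ of $(i,h)$. In particular $\msg_i(x,h)=p$.
\item[(b)] If the $i$th task is copying, then $p=\Phi_i((h^{-1}x)|_{S_i})$. If it is separating, with element $g$, then $p\neq\msg_i(x,h')$ for each $h'\in\{hg,hg^{-1}\}$ such that $(i,h')$ is covered or belongs to $T$.
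\end{enumerate}
We use induction on $|T|$, the empty case being trivial. Let $D=\bigcup_{(i,h)\in T}hS_i$. As the cells are disjoint, at most $\sum_{(i,h)\in T}|S_i|$ of them meet $D$. So there is a source $t=(i,h)\in T$ at most $|S_i|$ of whose cells meet $D$. By~\eqref{eq:long} we have $|S_i|\leq\delta_iN_i|S_i|\leq\eps_iN_i$. Hence, by~\eqref{eq:cells}, at least $(1-3\eps_i)N_i$ cells of $t$ are disjoint from $D$.

Take $x$ that works for $T\setminus\{t\}$, and choose $p\in P_i$ as required by~(b) for $t$. In the separating case this is possible because $|P_i|\geq3$. Write $p$ in all the cells of $t$ that are disjoint from $D$. This does not change $x$ on $D$ or on the cells of other sources. Nor does it change the message of a covered source $(i',h')$ that occurs in~(b) for a member of $T$: we have $h'\in D$, so the cell covering $(i',h')$ meets $D$ and is left alone. Thus (a) and (b) hold for $t$, and the conditions previously imposed on the other members of $T$ still hold. The only new conditions on these members are inequalities with the message of $t$, and they hold by the choice of $p$. This completes the induction.

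Conditions (a) and (b) are closed, and become stronger as $T$ grows. By compactness, some legal $x$ satisfies them for all finite $T$. Together with our discussion of covered sources, this shows that $x$ has $i$th messages and obeys the $i$th rule everywhere, for every $i\leq n$. That is, $x\in X_n$.
\end{proof}

By compactness, $X=\bigcap_nX_n$ is a non-empty subshift.

\begin{proposition}\label{prop:dense}
The action $G\cc X$ is free and Markov dense.
\end{proposition}
\begin{proof}
Let $g\neq e$, and let the $n$th task be the separating task of $g$. If $x\in X$ and $gx=x$, then $x(gh)=x(h)$ for all $h$, and so $\msg_n(x,g)=\msg_n(x,e)$. This contradicts~\eqref{eq:separate}. Hence the action is free.

Let $\mathcal C$ be the closed convex hull of the operators $\phi\mapsto\phi\circ g$, and let $f\colon X\to X$ be locally constant. Take any finite $S\ni e$ so large that $f(x)$ depends only on $x|_S$. Choose $\Phi\colon\Sigma^S\to\Sigma^S$ with $\Phi(x|_S)=f(x)|_S$ for $x\in X$. This is the $n$th task for infinitely many $n$. For these $n$ we have $\Phi_n(x|_S)=f(x)|_S$ on $X$, since $f(x)\in X_{n-1}$. Rule~\eqref{eq:copy} at $h=e$ then says that, for every $x\in X$,
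\[
(w_{n,j}^{-1}x)|_S=f(x)|_S\quad\text{for at least $(1-3\eps_n)N_n$ indices $j$.}
\]
So if $\phi\in C(X)$ depends only on the coordinates in $S$,
\[
\Big\|\frac1{N_n}\sum_j\phi\circ w_{n,j}^{-1}-\phi\circ f\Big\|_\infty\leq6\eps_n\|\phi\|_\infty.
\]
Here $S$ and $n$ can be taken arbitrarily large. The functions of finitely many coordinates are dense, and all the operators involved are contractions. Hence the operator $\phi\mapsto\phi\circ f$ belongs to $\mathcal C$.

Finally, let $P$ be a Markov operator, let $\mathcal F\subseteq C(X)$ be finite, and let $\eps>0$. Partition $X$ into finitely many non-empty clopen sets $U_r$ on which each $P\phi$, $\phi\in\mathcal F$, varies by less than $\eps$, and pick $x_r\in U_r$. Each functional $\phi\mapsto P\phi(x_r)$ is given by a probability measure. So there are an integer $m$ and points $y_{r,1},\dots,y_{r,m}\in X$ with
\[
\Big|P\phi(x_r)-\frac1m\sum_{l=1}^m\phi(y_{r,l})\Big|<\eps\quad\text{for all $r$ and all }\phi\in\mathcal F.
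\]
Let $f_l$ be the locally constant map equal to $y_{r,l}$ on $U_r$. Then $\frac1m\sum_l\phi\circ f_l$ is uniformly within $2\eps$ of $P\phi$ for each $\phi\in\mathcal F$. Thus $P\in\mathcal C$.
\end{proof}

\begin{claim}\label{clm:consequences}
The space $X$ is a Cantor set, and the following hold.
\begin{enumerate}
\item For every Borel probability measure $\mu$ on $X$ and every Borel map $f\colon X\to X$ there are $g_1,g_2,\ldots\in G$ with $g_kx\to f(x)$ for $\mu$-almost every $x$. In particular the action is minimal and strongly proximal, and $G$ is pointwise dense in $X^X$.
\item For every $\phi\in C(X)$, the closed convex hull of $\{\phi\circ g:g\in G\}$ consists of all continuous functions $X\to[\min\phi,\max\phi]$. In particular the only closed invariant subspaces of $C(X)$ are $0$, the constants, and $C(X)$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) Let $d$ be a compatible metric and let $\eps>0$. Approximate $f$ uniformly by a Borel map with finitely many values, and approximate the level sets of that map in measure by clopen sets. This gives a locally constant $f'$ with $\int d(f(x),f'(x))\,d\mu<\eps$. Apply Markov density to the operator $\phi\mapsto\phi\circ f'$ and the finitely many functions $d(\cdot,y)$, $y\in f'(X)$. We obtain a finitely supported probability measure $\nu$ on $G$ with
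\[
\sum_g\nu(g)\,d(gx,f'(x))<\eps\quad\text{for all }x\in X.
\]
Integrating, we find $g$ with $\int d(gx,f(x))\,d\mu<2\eps$. Taking $\eps=2^{-k}$ gives the required sequence. Minimality and strong proximality follow by taking $f$ constant, and pointwise density by taking $\mu$ finitely supported.

Since $G$ is infinite and acts freely and minimally, $X$ has no isolated points. It is therefore a Cantor set.

(2) One inclusion is clear. For the other, we may assume that $\phi$ is not constant. Let it attain its minimum at $a$ and its maximum at $b$. A continuous $\psi\colon X\to[\phi(a),\phi(b)]$ has the form $(1-\theta)\phi(a)+\theta\phi(b)$, with $\theta\colon X\to[0,1]$ continuous. So $\psi=P\phi$ for the Markov operator $P\xi=(1-\theta)\xi(a)+\theta\xi(b)$, and $\psi$ lies in the closed convex hull. This hull has non-empty interior in $C(X)$, which gives the last assertion.
\end{proof}

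Before collecting the results, we show that for $F$ the convergence in (1) cannot be made uniform on an open set, whichever minimal action one uses.

\begin{proposition}\label{prop:sharp}
Let $F$ act minimally on an infinite compact Hausdorff space $Z$, and let $U\subseteq Z$ be non-empty and open. There is a non-empty open set $O$ that contains no translate of $U$. In particular, no sequence in $F$ converges uniformly on $U$ to a constant map.
\end{proposition}
\begin{proof}
By minimality, $Z$ is covered by some finite number $N$ of translates of $U$. It suffices to find $O$ such that no $N$ translates of $O$ cover $Z$.

If the action is not faithful, it factors through an abelian group and has an invariant probability measure. Among $N+1$ disjoint non-empty open sets, one has measure at most $1/(N+1)$, and we take it to be $O$.

Every faithful minimal action of $F$ on a compact space is topologically free~\cite[Theorem 1.8]{LM}, so in the remaining case some $z\in Z$ has trivial stabilizer. Take disjoint closed intervals $I_1<\dots<I_N$ in $[0,1]$ and non-trivial elements $s_i\in F$ supported in $I_i$. These have infinite order. So $z$ has an open neighborhood $O$ such that, for each $i$, the sets $O,s_iO,\dots,s_i^NO$ are pairwise disjoint.

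Let $g_1,\dots,g_N\in F$. Renumber them successively so that, for each $i$, the interval $g_iI_i$ has the smallest right endpoint among the intervals $g_jI_i$, $j\geq i$. Then $g_1I_1<\dots<g_NI_N$. The elements $g_is_ig_i^{-1}$ therefore commute, and preserve a common probability measure on $Z$. For this measure the $N+1$ disjoint sets $g_is_i^kO$, $0\leq k\leq N$, have equal mass. So each $g_iO$ has mass at most $1/(N+1)$, and these $N$ sets do not cover $Z$.

For the last assertion, the value of a constant limit could be moved into $O$ by minimality, and $O$ would then contain a translate of $U$.
\end{proof}

\begin{theorem}\label{thm:general}
Every countable group that has codes has a free Markov dense action on the Cantor set. This includes
\begin{enumerate}
\item Powers groups;
\item groups of homeomorphisms of a non-empty Hausdorff space in which the rigid stabilizer of every non-empty open set contains a copy of $F$ or a non-abelian free group, such as Thompson's groups $T$ and $V$.
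\end{enumerate}
Moreover, for a countable group $H$, the group $H\times F$ has such an action if and only if $H$ is $C^*$-simple.
\end{theorem}
\begin{proof}
The first statement is Proposition~\ref{prop:dense} together with Claim~\ref{clm:consequences}. Claim~\ref{clm:more} gives (1), and shows that $H\times F$ has codes when $H$ is $C^*$-simple. Since $F$ and the non-abelian free groups have codes, (2) follows from Proposition~\ref{prop:rigid}.

Conversely, suppose that $H\times F$ has a free Markov dense action on the Cantor set. The proof of Claim~\ref{clm:consequences}(1) shows that this action is minimal and strongly proximal, so $H\times F$ is $C^*$-simple. Normal subgroups of $C^*$-simple groups are $C^*$-simple~\cite[Theorem 1.4]{BKKO}, and hence so is $H$.
\end{proof}

\begin{theorem}\label{thm:main}
Thompson's group $F$ has a free Markov dense action on the Cantor set $X$. This action is minimal, strongly proximal and affinely prime. For every Borel probability measure $\mu$ on $X$, every Borel map $X\to X$ is the $\mu$-almost everywhere limit of a sequence of elements of $F$.
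\end{theorem}
\begin{proof}
The group $F$ has codes by Proposition~\ref{prop:rigid}. Apply Proposition~\ref{prop:dense} and Claim~\ref{clm:consequences}.
\end{proof}

\end{document}
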